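\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb U}\newcommand{\HH}{\mathbb H}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}\newcommand{\LE}{\mathcal E}\newcommand{\LM}{\mathcal M}
\newcommand{\LF}{\mathcal F}\newcommand{\LZ}{\mathcal Z}\newcommand{\LK}{\mathcal K}
\newcommand{\SLE}{\mathrm{SLE}}\newcommand{\LP}{\mathrm{LP}}
\newcommand{\diam}{\operatorname{diam}}\newcommand{\eps}{\epsilon}
\newcommand{\ud}{\mathrm d}\newcommand{\ii}{\mathrm i}\newcommand{\ov}{\overline}

\title{Uniform Spanning Tree in Rough Polygons, Global Multiple SLE(8),\\ and Universality of the Peano Curves}
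\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Peano curves of the uniform spanning tree in a topological polygon converge jointly, as whole curves, to an explicit multiple SLE(8). The polygons are only assumed to converge in the Carath\'eodory sense, and the curves are viewed in the uniformizing coordinate. This removes the $C^1$ boundary assumption from the theorems of Lawler, Schramm \& Werner and of Liu, Peltola \& Wu, and extends the latter past the first swallowing time. In the original coordinate, the curves converge to this limit if and only if the uniformizing maps converge uniformly.

The results hold on all orthodiagonal maps of vanishing mesh, and for ergodic random conductances under a first moment condition.

\medskip\noindent\textbf{Keywords:} crossing probability, orthodiagonal map, Peano curve, Schramm-Loewner evolution (SLE), uniform spanning tree (UST), universality

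\noindent\textbf{MSC:} 82B20, 60J67, 60K35
\end{abstract}

\tableofcontents

\section{Introduction}

Lawler, Schramm \& Werner~\cite{LSW} proved that the Peano curve of the \emph{uniform spanning tree} (UST) converges to $\SLE_8$. Their theorem has an unusual restriction. The driving function converges in every simply connected domain, but the curve itself is shown to converge only when the boundary is a $C^1$ Jordan curve. For many interfaces with $\kappa<8$, the crossing condition of Kemppainen \& Smirnov removes assumptions of this kind. That condition fails for the UST~\cite[Section~4.6]{KS}.

Later work inherited the restriction. Liu, Peltola \& Wu~\cite{LPW} treat polygons with $2N$ marked points and general boundary conditions, and they find the crossing probabilities and the limit of one Peano curve up to the first swallowing time. Their convergence theorem concerns square lattice polygons of mesh $\delta$ within distance $O(\delta)$ of a $C^1$ Jordan polygon. To follow the curves any further, one has to work in the domains left by the first curve, and these are fractal.

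In this article we dispense with boundary regularity altogether. The proof uses the graph only through two macroscopic properties, so it also yields universality.

\subsection{Summary of main results}

\begin{itemize}[leftmargin=*]
\item (Theorem~\ref{thm:main}): For every $N\ge1$ and every boundary condition, the $N$ Peano curves converge jointly and in their entirety, in the uniformizing coordinate of an arbitrary simply connected domain. The graphs may be arbitrary orthodiagonal maps of vanishing mesh. The absence of a regularity assumption is new even for one curve on $\Z^2$.
\item (Theorem~\ref{thm:plane}): We determine exactly when the convergence also holds in the plane.
\item (Theorem~\ref{thm:general}): The same conclusions hold for a general class of planar networks, which includes ergodic random conductances.
\end{itemize}

\subsection{Discrete polygons and $\SLE(8)$ partition functions}\label{subsec:setup}

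A \emph{discrete polygon} $P$ is a bounded simply connected domain with locally connected boundary, whose closure in the sense of prime ends carries a finite regular cell decomposition of the following kind.
\begin{itemize}[leftmargin=*]
\item Vertices are black (primal) or white (dual). An edge with ends of different colors is a \emph{rung}.
\item Each face is a \emph{quad}, bounded by four rungs, or a \emph{triangle}, bounded by two rungs and a monochromatic boundary edge.
\item Exactly $2N$ rungs $x_1,\dots,x_{2N}$ lie on the boundary, in counterclockwise order. We identify them with their midpoints. The arcs $(x_{2r-1}\,x_{2r})$ between them are black and called \emph{wired}. The other arcs are white and called \emph{free}.
\item Inside each quad are drawn a black diagonal $e$ and a white diagonal $e^*$, with conductances $c(e)>0$ and $c(e^*)=1/c(e)$. All edges and diagonals have zero area.
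\end{itemize}
The \emph{mesh} is the largest diameter of a face. We call $P$ \emph{orthodiagonal} if each quad is a Euclidean quadrilateral whose opposite vertices span perpendicular segments $e,e^*$, and $c(e)=|e^*|/|e|$. No condition is put on angles, degrees, or ratios of lengths. Examples are isoradial graphs, the maps given by double circle packings~\cite{GJN}, and the square lattice polygons of~\cite{LSW,LPW}.

Choosing one diagonal in each quad cuts $P$ into triangles, which are glued along rungs into chains. A \emph{configuration} is such a choice with no closed chain. Equivalently, the chosen black diagonals and the wired arcs form a spanning forest of the black vertices, and each of its trees contains a wired arc. The weight of a configuration is the product of the conductances of its black diagonals. Its $N$ \emph{Peano curves} run through the chains, from midpoint to midpoint of the rungs, and go from odd to even marked points. They determine a planar link pattern $\vartheta\in\LP_N$.

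Let $Z_\alpha(P)$ be the total weight of $\{\vartheta=\alpha\}$, and let $\PP^\alpha$ be the probability measure on this set that is proportional to the weight. As in~\cite{LPW}, set $\LM_{\alpha,\beta}=1$ if the meander formed by $\alpha$ and $\beta$ has one loop, and $\LM_{\alpha,\beta}=0$ otherwise. This matrix is invertible. The \emph{UST with boundary condition $\beta\in\LP_N$} is the measure
\[
\PP_\beta\;\propto\;\sum_\alpha\LM_{\alpha,\beta}\,Z_\alpha(P)\,\PP^\alpha .
\]
It is the weighted spanning tree of the black graph after the wired arcs have been contracted and glued into blocks according to the non-crossing partition encoded by $\beta$.

The \emph{Loewner chain associated to} a positive function $\LZ$ of $2N$ real points is driven by
\begin{equation}\label{eq:sde}
\ud W_t=\sqrt8\,\ud B_t+8\,(\partial_1\log\LZ)(W_t,V^2_t,\dots,V_t^{2N})\,\ud t,\qquad
\ud V^j_t=\frac{2\,\ud t}{V_t^j-W_t}.
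\end{equation}
We use the following results of \cite[Theorems~1.1--1.4 and Appendix~D]{LPW}. There are explicit, smooth, positive functions $\LF_\beta$ (Coulomb gas integrals) and $\LZ_\alpha$ (pure partition functions) with $\LF_\beta=\sum_\alpha\LM_{\alpha,\beta}\LZ_\alpha$. They are M\"obius covariant with weight $-1/8$, so the associated chains do not depend on the half-plane chart, up to time change~\cite{Dub07}. For square lattice polygons whose arcs are within $O(\delta)$, as curves, of the arcs of a $C^1$ Jordan polygon,
\begin{equation}\label{eq:cross}
\PP_\beta[\vartheta=\alpha]\;\longrightarrow\;\LM_{\alpha,\beta}\,\LZ_\alpha/\LF_\beta ,
\end{equation}
and under $\PP^\alpha$ the curve from $x_1$ converges to the chain associated to $\LZ_\alpha$, up to the first swallowing time of a marked point.

\subsection{Scaling limit results}

Let $\Omega\subsetneq\C$ be any simply connected domain, with distinct prime ends $x_1,\dots,x_{2N}$ in counterclockwise order. Discrete polygons $P_n$ converge to it \emph{in the Carath\'eodory sense} if there are conformal maps $\psi_n\colon\U\to P_n$ and $\psi\colon\U\to\Omega$ from the unit disc such that $\psi_n\to\psi$ locally uniformly and $\psi_n^{-1}(x^n_j)\to\psi^{-1}(x_j)$ for all $j$. Curves are compared in the uniform distance modulo increasing reparameterization.

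\begin{definition}\label{def:Q}
The \emph{global multiple $\SLE_8$} measure $\QQ_\alpha$ is defined recursively and conformally invariantly. For $N=1$ it is chordal $\SLE_8$. For $N\ge2$, run the chain associated to $\LZ_\alpha$ from $x_1$ until it hits the arc $[x_2,x_{2N}]$, at a point $\xi$. The rest of the domain has two components. Add $\xi$ as a marked point to the component containing an odd number of the points $x_2,\dots,x_{2N}$. Then $\alpha$ restricts to link patterns $\alpha',\alpha''$ of the two components. Continue in them with independent samples of $\QQ_{\alpha'}$ and $\QQ_{\alpha''}$, the curve from $\xi$ being the continuation of the first curve.
\end{definition}

That this procedure makes sense is part of the first theorem.

\begin{theorem}\label{thm:main}
Let $P_n$ be orthodiagonal polygons with mesh tending to zero, converging in the Carath\'eodory sense. Let $\boldsymbol\eta^n$ be the $N$-tuple of Peano curves of $P_n$, and let $\alpha,\beta\in\LP_N$. Then~\eqref{eq:cross} holds. The law of $\psi_n^{-1}(\boldsymbol\eta^n)$ converges weakly to $\QQ_\alpha$ under $\PP^\alpha$, and to
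\[
\sum_{\alpha\in\LP_N}\LM_{\alpha,\beta}\,\frac{\LZ_\alpha}{\LF_\beta}\;\QQ_\alpha
\]
under $\PP_\beta$. Here the limits are taken in the polygon $(\U;\psi^{-1}(x_1),\dots,\psi^{-1}(x_{2N}))$.
\end{theorem}

In particular, the chain associated to $\LZ_\alpha$ is a continuous curve up to and including its hitting time. Moreover, the construction of $\QQ_\alpha$ gives the same law from whichever marked point it is started.

\begin{theorem}\label{thm:plane}
In the setting of Theorem~\ref{thm:main}, suppose that $\psi$ extends continuously to a map $\ov\U\to\C$. Then $\boldsymbol\eta^n$ converges in law to the image under $\psi$ of the limit in Theorem~\ref{thm:main} if and only if $\psi_n\to\psi$ uniformly on $\ov\U$.
\end{theorem}

The condition holds whenever the boundaries converge as curves to a Jordan curve $\partial\Omega$ \cite[Corollary~2.4]{Pom}. No smoothness and no rate are needed.

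To state the general form of these results, orient the diagonals of a quad with counterclockwise vertices $b,w,b',w'$ as $e=(b,b')$ and $e^*=(w,w')$. Write $\ud f(e)$ for the increment of $f$, and $\LE(f)=\sum c\,(\ud f)^2$ for its energy, summed over the diagonals on which $f$ is defined. A function $u$ on black vertices and a function $v$ on white vertices are \emph{conjugate} if $\ud v(e^*)=c(e)\,\ud u(e)$.

\begin{definition}
A sequence $P_n$ converging to $\Omega$ in the Carath\'eodory sense is \emph{admissible} if its mesh tends to zero in the spherical metric and the following hold.
\begin{itemize}
\item[(CAP)] For each $z\in\C\cup\{\infty\}$ and $R,\theta>0$ there is $r>0$ such that, for large $n$, some $[0,1]$-valued function on all vertices of $P_n$ equals $1$ in the spherical ball $B(z,r)$, vanishes outside $B(z,R)$, and has energy at most $\theta$.
\item[(HOL)] If, along a subsequence, conjugate pairs $(u_n,v_n)$ on a disc $D\Subset\Omega$ converge uniformly to continuous functions $(u,v)$, then $u+\ii v$ is holomorphic.
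\end{itemize}
\end{definition}

\begin{theorem}\label{thm:general}
The conclusions of Theorems~\ref{thm:main} and~\ref{thm:plane} hold for every admissible sequence. The following sequences are admissible whenever they converge in the Carath\'eodory sense.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Orthodiagonal polygons with mesh tending to zero.
\item Polygons on $\delta_n\Z^2$, with $\delta_n\to0$, in which $\delta_ne$ has conductance $c(e)/\bar c$. Here $c$ is almost any sample of a stationary ergodic field on the edges of $\Z^2$ whose law is invariant under rotation by $\pi/2$ and satisfies $\E[c(e)+1/c(e)]<\infty$. The constant $\bar c$ is the effective conductivity; it does not affect the UST.
\end{enumerate}
\end{theorem}

We do not claim that admissibility is necessary, and we obtain no rate of convergence.

\subsection{Earlier work and strategy}

For $N=2$ in $C^1$ domains on the square lattice, the joint limit of the whole curves was found by Han, Liu \& Wu~\cite{HLW}. Berestycki \& Liu~\cite{BL} treat certain degenerate boundary conditions in $C^1$ domains, on graphs with an invariance principle and uniform crossing estimates. They also address the particular rough domains cut out by a branch of the tree. The methods of~\cite{LSW} apply to other lattices as well, and universality of a single branch is due to Yadin \& Yehudayoff~\cite{YY}. For tree-weighted random maps, convergence to $\SLE_8$ was recently proved by other methods~\cite{HY}. Definition~\ref{def:Q} is the $\kappa=8$ analogue of Karrila's construction for $\kappa<8$~\cite{Kar}. Chen, Huang \& Wu~\cite{CHW} have shown that the $\LZ_\alpha$ span the covariant solutions of the BPZ equations; we do not use this.

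Our key estimate is Proposition~\ref{prop:fat}: with high probability, every macroscopic subarc of a Peano curve fills a macroscopic ball. As in~\cite{Sch,ABNW}, we use Wilson's algorithm, and the quasi-loop argument in Lemma~\ref{lem:branch} is modeled on Schramm's. The classical proofs bound the lengths of all remaining branches by a union bound over many scales. We replace this step by an estimate at a single scale (Lemma~\ref{lem:ball}), which needs only energy bounds and so survives conformal maps. The potential theory rests on the length--area method, used in discrete settings in~\cite{Che,GJN,BP}, and on Moser's logarithmic inequality. The identification of the first segment follows the martingale method of~\cite{LSW,Dub06,LPW}.

\subsection*{Organization}
Section~\ref{sec:potential} develops the potential theory, and Section~\ref{sec:fat} proves the key estimate. Section~\ref{sec:limit} identifies the limit for admissible sequences. Appendix~\ref{app} verifies that the examples (a) and (b) are admissible.

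\section{Potential theory in rough polygons}\label{sec:potential}

Throughout, $(P_n)$ is admissible. Radii are fixed before $n\to\infty$, so the mesh is negligible compared with them. Every statement has a counterpart with the two colors exchanged.

We call the functions in (CAP) \emph{cutoffs}. By compactness, $r$ can be chosen independently of $z$. Taking the maximum of finitely many cutoffs gives the following.
\begin{equation}\label{eq:sep}
\text{Two sets at distance at least $\eps$ have effective conductance at most $C(\eps)$, for large $n$.}
\end{equation}

\subsection{Reduction to the unit disc}

\begin{lemma}\label{lem:disc}
For each $\eps>0$ there is $\eps'>0$ such that, for large $n$, the map $\psi_n$ sends connected subsets of $\ov\U$ of diameter at least $\eps$ to sets of spherical diameter at least $\eps'$. The sequence $\psi_n^{-1}(P_n)$ is admissible.
\end{lemma}

\begin{proof}
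The first claim is standard. For sets meeting $B(0,3/4)$ it follows from locally uniform convergence. Any other such set has bounded extremal distance from $B(0,1/2)$, whereas this distance would be large if its image were small.

Hence the mesh of $\psi_n^{-1}(P_n)$ tends to zero. Property (HOL) is conformally invariant. To prove (CAP), fix $z\in\ov\U$ and $R,\theta>0$. Choose $R'$ such that connected sets with image in a spherical ball of radius $2R'$ have diameter less than $R/2$.

By Wolff's length--area lemma~\cite[Section~2.2]{Pom}, there is $\rho\in(r,\sqrt r)$ such that $\sigma=\partial B(z,\rho)\cap\ov\U$ has an image of spherical length at most $C/\sqrt{\log(1/r)}$. Pick $w\in\psi_n(\sigma)$. If $r$ is small, there is a cutoff $f$ of energy at most $\theta$ that equals $1$ on all faces meeting $\psi_n(\sigma)$ and vanishes outside $B(w,R')$. Let $U$ be the component of $\psi_n^{-1}(B(w,2R'))$ containing $\sigma$. Define $\tilde f$ to be $1$ in $B(z,\rho)$, to be $f\circ\psi_n$ in $U\setminus B(z,\rho)$, and to be $0$ elsewhere. Then $\tilde f$ vanishes outside $B(z,R)$, and $|\ud\tilde f|\le|\ud f|$ on each diagonal.
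\end{proof}

From now on, $P_n$ fills $\ov\U$ and balls are Euclidean. Suppose that polygons cut out of $P_n$ along diagonals and rungs converge in the Carath\'eodory sense. Then they are again admissible, because cutoffs can be restricted.

\subsection{Two inequalities}

A \emph{black path} consists of black diagonals and wired edges. The random walk moves along black diagonals according to the conductances and is stopped on the wired arcs.

\begin{lemma}\label{lem:LA}
In any discrete polygon, let $E_0,E_1$ be connected sets. Let $g$ be a $[0,1]$-valued function on white vertices that equals $i$ on all faces meeting $E_i$, for $i=0,1$. Let $\gamma,\gamma'$ be black paths, each meeting both $E_0$ and $E_1$. Then for every function $f$ on black vertices,
\[
\min_{b\in\gamma,\,b'\in\gamma'}|f(b)-f(b')|\le\sum_e|\ud f(e)|\,|\ud g(e^*)|
\le\Big(\LE(g)\sum_{e:\,\ud g(e^*)\ne0}c(e)\,\ud f(e)^2\Big)^{1/2}.
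\]
\end{lemma}

\begin{proof}
In each triangle with a white boundary edge, draw an arc from that edge to the black vertex. These arcs and the black diagonals divide the disc into regions, one for each white vertex. For $t\in(0,1)$, let $\Gamma_t$ be the common boundary of the regions where $g>t$ and those where $g\le t$. It separates $E_0$ from $E_1$. Since the disc is unicoherent, so does one component of $\Gamma_t$. This component contains a vertex of $\gamma$ and a vertex of $\gamma'$, and joins them by diagonals. So the left side is at most $\sum_{e\subset\Gamma_t}|\ud f(e)|$. Integrate over $t$ and apply Cauchy--Schwarz.
\end{proof}

In any finite network, let $g>0$ be superharmonic wherever $\phi\ne0$. Then
\[
0\le\sum_{\langle x,y\rangle}c_{xy}(g_x-g_y)\Big(\frac{\phi_x^2}{g_x}-\frac{\phi_y^2}{g_y}\Big)
=\LE(\phi)-\sum_{\langle x,y\rangle}c_{xy}\Big(\phi_x\sqrt{g_y/g_x}-\phi_y\sqrt{g_x/g_y}\Big)^2 .
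\]
Since $|2\sinh(s/2)|\ge|s|$, we obtain the first of the inequalities
\begin{equation}\label{eq:cacc}
\sum_{e\subset\{\phi=1\}}c(e)\,(\ud\log g(e))^2\le\LE(\phi),\qquad
\sum_{e\subset\{\phi=1\}}c(e)\,\ud h(e)^2\le4\,\LE(\phi).
\end{equation}
The second holds if $0\le h\le1$ is subharmonic wherever $\phi\neq0$, as one sees by taking $g=2-h$.

\subsection{Random walk estimates}

The \emph{$\eps$-step times} of a walk are the successive times at which it has moved distance $\eps$ from its position at the previous such time.

\begin{lemma}\label{lem:walk}
The following hold uniformly in the starting vertex $x$, as $n\to\infty$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For $R,\theta>0$ there is $r>0$ with the following property. If a black path $K$ joins $B(x,r)$ to the complement of $B(x,R)$, then with probability at least $1-\theta$ the walk hits $K$ or a wired arc before leaving $B(x,R)$.
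\item For each $\eps>0$, the number of $\eps$-steps of the walk is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R,\theta$. Take a black cutoff $\phi$ between radii $\rho$ and $R$, and a white cutoff between radii $2r$ and $\rho/2$, both of energy at most $\theta$. Suppose that $g>0$ is superharmonic in $B(x,R)$, and that two black paths $\gamma,\gamma'$ go from $B(x,r)$ to the complement of $B(x,R)$. Stop them on leaving $B(x,\rho)$. Lemma~\ref{lem:LA} and~\eqref{eq:cacc} give
\begin{equation}\label{eq:harnack}
\min_\gamma g\le e^{\theta}\max_{\gamma'}g .
\end{equation}

(i) Let $h$ be the probability of leaving the ball first. If $h(x)>0$, the maximum principle gives a path $\gamma'$ from $x$ to the outside on which $h\ge h(x)$. With $\gamma=K$ and $g=2-h$, we get $2\le e^\theta(2-h(x))$, which suffices.

(ii) We may assume that $\eps$ is small. Fix $z$, and let $h$ be the probability of hitting a wired arc before $B(z,\eps/4)$. From a vertex $x$ with $h(x)<1$ there is a path to this ball on which $h\le h(x)$. From a vertex $x'$ with $h(x')>0$ there is a path on which $h\ge h(x')$ that reaches a wired arc, and it can be continued along that arc. Apply~\eqref{eq:harnack} to $h+t$ with $R=\eps/8$, and let $t\downarrow0$. This gives $h(x')\le e^\theta h(x)$ for nearby $x,x'$ outside $B(z,\eps/2)$.

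Chaining from a wired arc, we find that $h$ is bounded below outside $B(z,\eps/2)$. So the number of steps that start in $B(z,\eps/4)$ has a geometric tail. Finitely many such balls cover $\ov\U$.
\end{proof}

\subsection{Convergence of the observables}

Let $J=(x_{2r-1}\,y)$ be an initial part of a wired arc. Put $Y=\emptyset$ if $J$ is the whole arc, and $Y=\{y\}$ otherwise. Let $h_n$ be the probability that the walk first hits the wired arcs in the discrete version of $J$. It has a conjugate $v_n$, which is constant on each free arc. We normalize $v_n$ to vanish near the origin.

\begin{proposition}\label{prop:obs}
Uniformly on compact subsets of $\ov\U\setminus Y$, the pair $(h_n,v_n)$ converges to $(H,\tilde H)$. Here $H$ is the bounded harmonic function that equals $1$ on $J$, equals $0$ on the rest of the wired arcs, and has Neumann condition on the free arcs, and $\tilde H$ is its conjugate.
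\end{proposition}

\begin{proof}
Near each $z\notin Y$, one of $h_n$ and $1-h_n$ is subharmonic. By~\eqref{eq:cacc}, the energy of $h_n$ is bounded in a ball around $z$, and so is the equal energy of $v_n$.

Let $x,x'$ be vertices close to $z$ with $h_n(x)>h_n(x')$. The maximum principle gives a path from $x$ on which $h_n\ge h_n(x)$, and a path from $x'$ on which $h_n\le h_n(x')$. Both reach the wired arcs and, continued along them, leave a fixed ball around $z$. Lemma~\ref{lem:LA}, with a cutoff of small energy, shows that $h_n$ is asymptotically equicontinuous at $z$. The same argument applies to $v_n$, which is harmonic off the free arcs except possibly at one vertex next to $Y$.

By (HOL), every subsequential limit is a conjugate harmonic pair. It is continuous on $\ov\U\setminus Y$, its first component has the stated Dirichlet values, and its second is constant on each free arc. Schwarz reflection across the free arcs and the maximum principle determine it.
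\end{proof}

\section{Peano curves have no thin subarcs}\label{sec:fat}

A subarc of a Peano curve \emph{fills} a ball if it passes through every triangle that meets the ball.

\begin{proposition}\label{prop:fat}
For all $\beta\in\LP_N$ and $\eps,\theta>0$ there is $\rho>0$ such that the following holds for large $n$. With $\PP_\beta$-probability at least $1-\theta$, every subarc of diameter at least $\eps$ of a Peano curve fills a ball of radius $\rho$ contained in $\U$.
\end{proposition}

Let $F$ be the random black forest rooted at the wired arcs, that is, the UST with all these arcs glued together. We include the arcs in $F$ and direct its other edges towards them. We sample $F$ by Wilson's algorithm~\cite{Wil}. A \emph{rooted set} is a set $W$ of black vertices that contains the wired arcs and in which each vertex is joined to these arcs by a black path in $W$.

\subsection{A Beurling estimate for a whole ball}

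The next lemma controls all walks from a ball at once, however many vertices the ball contains.

\begin{lemma}\label{lem:ball}
For $R,\theta>0$ there is $r>0$ such that the following holds for large $n$. Suppose that either $\ov B(z,R)\subset\U$, or $z\in\partial\U$ and $\ov B(z,R)$ misses the free arcs. Let $W$ be a rooted set meeting $B(z,r)$. Run Wilson's algorithm with root $W$ from all black vertices of $B(z,r)$. Then the probability that some walk leaves $B(z,R)$ is at most $\theta$.
\end{lemma}

\begin{proof}
Take a black cutoff $\phi$ between radii $\rho$ and $R/2$, and a white cutoff $\phi^*$ between radii $2r$ and $\rho/2$, both of energy at most $\theta/4$. Let $S$ and $S^*$ be the sets of black and of white vertices of the faces meeting $\ov B(z,r)$. Let $O$ be the set of black vertices of the faces meeting $\ov\U\setminus B(z,R)$. Each of the three sets is connected through edges and diagonals of the faces that define it.

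\emph{Step 1: reduction to one path.} In the interior case, take a minimal black path in $W$ from $S$ to $O$. Let $e_0$ be its last edge and $\kappa$ the rest of it. In the boundary case, let $\kappa$ be the maximal interval of boundary vertices around $z$ that avoids $O$. Add the other vertices of this wired arc to $O$, and let $e_0$ be a boundary edge from $\kappa$ to $O$. In both cases $\kappa\cup O$ contains all wired arcs, and $\kappa$ uses no diagonal of a face meeting $\ov B(z,r)$.

If a walk leaves $B(z,R)$, then in the forest rooted at $W\cup O$ some vertex of $S$ has its root in $O$. This event only becomes more likely when $W\cup O$ is replaced by $\kappa\cup O$. Indeed, in the cycle-popping form of Wilson's algorithm, first pop the cycles avoiding $W\cup O$ and then the others. Arrows that already lead to $O$ are never popped.

\emph{Step 2: duality.} Let $G$ be the plane graph of black diagonals and wired edges, the latter with conductance one. Contract a spanning tree of $O$ to a vertex $o_1$, and contract $\kappa$ to a vertex $o_2$. Let $p,q$ be the ends of $e_0^*$ in the dual graph $G^*$. The forest rooted at $\{o_1,o_2\}$ is dual to the weighted spanning tree $T^*$ of $G^*-e_0^*$. The edges other than $e_0$ that join its two trees are dual to the path $T^*[p,q]$.

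The set $S$ is connected and meets $\kappa$. So if it also meets the tree of $o_1$, then $T^*[p,q]$ visits $S^*$. It remains to bound the probability of this event.

Root $T^*$ at a vertex of $S^*$, and split $T^*[p,q]$ where the branches of $p$ and $q$ meet. By symmetry, it suffices to treat the part starting at $q$. Sample the branch of $p$ first, and let $\gamma$ be its portion before it enters $S^*$. Let $h(x)$ be the probability that the walk on $G^*-e_0^*$ from $x$ hits $S^*$ before $\gamma$. Given $\gamma$, the part starting at $q$ visits $S^*$ with probability at most $h(q)$. We show that $h(q)\le\theta/2$.

\emph{Step 3: energy.} The set $S^*$ is connected in $G^*-e_0^*$. So for $0<t<h(q)$, the maximum principle shows that $\{h>t\}\ni q$ and $\{h\le t\}\ni p$ are both connected. The edges between these two sets, together with $e_0^*$, are therefore dual to a simple cycle of $G$. Removing $e_0$ leaves a simple path from $o_1$ to $o_2$. This path crosses the edge by which $\gamma$ enters $S^*$, and that edge lies in $B(z,2r)$.

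The initial part of the path is thus a black path from $O$, where $\phi=0$, to $B(z,2r)$, where $\phi=1$. The increments $|\ud\phi|$ along it add up to at least one. Integrating over $t$ gives
\[
h(q)\le\sum_e|\ud\phi(e)|\,|\ud h(e^*)|.
\]
The function $h$ is subharmonic off $S^*$. Apply~\eqref{eq:cacc} to it with the test function $1-\phi^*$, set equal to $1$ on the outer face. This test function equals $1$ on $e^*$ whenever $\ud\phi(e)\neq0$. Wired edges contribute to neither energy, since those near $z$ have been contracted. Hence $h(q)\le2\sqrt{\LE(\phi)\LE(\phi^*)}\le\theta/2$.
\end{proof}

\subsection{A single branch}

Fix $d>0$, and let $\LK$ be the set of points of $\ov\U$ at distance at least $d/2$ from the limiting free arcs. Call a path $I$ in $F$ \emph{$\rho$-good} if the following holds for each of its sides: there is a ball of radius $\rho$ in $\U$ all of whose black vertices are joined in $F$ to interior vertices of $I$, arriving from that side. For a path in a wired arc, we consider only the inner side.

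\begin{lemma}\label{lem:branch}
For $R,\eps,\theta>0$ there is $\rho>0$ such that the following holds for large $n$. Let $W$ be the rooted set built so far in Wilson's algorithm. Suppose that the current walk started in $B(z,R)$ and has just left this ball for the first time, at time $\sigma_0$. Let $\gamma$ be its final loop-erasure. With conditional probability at least $1-\theta$, every subpath of $\gamma$ that lies in $\LK\setminus B(z,3R)$ and has diameter at least $\eps$ is $\rho$-good.
\end{lemma}

\begin{proof}
We may assume that $R$ and $\eps$ are small. Put $\ell=\eps/20$. Each of the three steps below fails with arbitrarily small probability once its radii are small enough.

\emph{Step 1: distance from $W$.} Apply Lemma~\ref{lem:walk}(i) at the first time from $\sigma_0$ on at which the walk is within $r_1$ of $W$. With high probability it then stops before moving distance $\ell$. In that case, each subpath as in the statement has a further subpath of diameter at least $\eps/3$ that stays at distance at least $r_1$ from $W$.

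This further subpath contains a \emph{crossing} of a horizontal or vertical strip between consecutive lines of the grid $\ell\Z^2$. By a crossing we mean an arc that joins the two lines and otherwise lies in the open strip. By Lemma~\ref{lem:walk}(ii), the number of crossings made by $\gamma$ outside $B(z,2R)$ is tight.

\emph{Step 2: no quasi-loops.} We claim that for small $r_2$, with high probability,
\begin{equation}\label{eq:quasi}
\diam\gamma[a,b]\le\ell/10
\end{equation}
for all vertices $a,b\in\gamma$ with $|a-b|<r_2$ that lie outside $B(z,2R)$ and at distance at least $r_1/2$ from $W$.

Let $\sigma_0<\sigma_1<\cdots$ be the $(\ell/200)$-step times. For $j<k$, take the loop-erasure of the walk up to time $\sigma_k$. Let $\Lambda_{j,k}$ be its initial segment formed by the vertices whose last visit up to time $\sigma_k$ occurred by time $\sigma_j$.

Suppose that~\eqref{eq:quasi} fails, with $a$ before $b$. Let $a'$ and $a''$ be the first vertices after $a$ on $\gamma$ at distance more than $\ell/40$ and $\ell/20$ from $a$, respectively. Write $t_v$ for the last visit to $v$. There are $j<k$ with
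\[
t_a\le\sigma_j<t_{a'}\le\sigma_k<t_{a''}\le t_b .
\]
Then $\Lambda_{j,k}$ is an initial segment of $\gamma$ containing $a$, so it has diameter at least $R$. After time $\sigma_k$ the walk never hits $\Lambda_{j,k}$. Yet it comes within $r_2$ of $\Lambda_{j,k}$ at a point at distance at least $r_1/2$ from $W$.

For fixed $j,k$, the set $\Lambda_{j,k}$ is known at time $\sigma_k$. Apply Lemma~\ref{lem:walk}(i) at the first such approach, in a ball too small to meet $W$. The probability of this event tends to zero with $r_2$. Since the number of steps is tight, the claim follows.

\emph{Step 3: a ball on each side.} Condition on $\gamma$, and let $I$ be a crossing from Step~1. It divides its strip into two parts. Slide a disc of radius $\ell/4$ along the midline of the strip, starting far away in one of the two parts, until it first touches $I$. Call this disc $D$ and the point of contact $y$. Then $y$ is at distance at least $\ell/4$ from both lines.

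Put $R'=\min(r_1,r_2,\ell,d)/10$. The ball $\ov B(y,R')$ lies in $\U$ and misses $W$. Apply Lemma~\ref{lem:ball} to the rooted set $W\cup\gamma$. For small $r'$, with high probability, every black vertex of $B(y,r')$ is joined to $\gamma$ by a path of $F$ inside $B(y,R')$. By~\eqref{eq:quasi}, this path first meets $\gamma$ at an interior vertex of $I$. The path stays in the strip, so if it starts in $D$ it arrives from the side of $D$. Finally, $D\cap B(y,r')$ contains a ball of radius $r'/2$.

A union bound over the tight number of crossings, and over their two sides, completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fat}}

\emph{Step 1: paths in $F$.} Fix $\eps_1>0$. We show that for small $\rho$, with high probability, every path in $\LK$ of diameter at least $\eps_1$ that is either part of a wired arc or a directed path of $F$ has a $\rho$-good subpath.

For parts of wired arcs, apply Lemma~\ref{lem:ball}, with $W$ the wired arcs, at finitely many sufficiently dense boundary points.

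For directed paths, choose for each $z\in\LK$ a radius $R_z\le\eps_1/100$ allowed in Lemma~\ref{lem:ball}. Let $r_z<R_z$ be given by that lemma with $\theta=1/2$. Finitely many balls $B(z,r_z)$ cover $\LK$, so it suffices to consider paths starting in one of them. Begin Wilson's algorithm with the vertices of this ball, and call a walk \emph{long} if it leaves $B(z,R_z)$. After the first walk, Lemma~\ref{lem:ball} applies at every stage. So the number $M$ of long walks satisfies $\PP[M>m]\le2^{-m}$.

The directed path has a subpath of diameter at least $\eps_1/3$ outside $B(z,3R_z)$. This subpath is made of at most $M$ intervals, each in the loop-erasure of a long walk. If $M\le m$, one of the intervals has diameter at least $\eps_1/(3m)$. Now fix $m$ large and apply Lemma~\ref{lem:branch} to each of the first $m$ long walks.

\emph{Step 2: from $F$ to the Peano curves.} Gluing vertices makes a weighted spanning tree stochastically smaller, by the Feder--Mihail theorem~\cite[Sections~4.2 and~10.2]{LP}. So we can couple $F$ with the black forest $T$ of $\PP_\beta$ in such a way that $F\subset T$. Counting edges shows that $T\setminus F$ has at most $N-1$ edges.

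We may assume that $\eps$ is small. A subarc of diameter at least $\eps$ has a point at distance at least $\eps/4$ from all marked points. For some $d=d(\eps)$, this point is at distance at least $2d$ from all free arcs or from all wired arcs. The second case is the first with the colors exchanged, so consider the first.

The black vertices alongside the subarc form a walk around the contour of $T$. This walk traverses a simple path of $T$ that lies in $\LK$ and has diameter at least $d/3$. Removing the edges of $T\setminus F$ leaves at most $N$ paths in $F$. Each of them consists of at most two directed paths and a part of a wired arc. So one of these pieces has diameter at least $\eps_1=d/(20N)$, and by Step~1 it has a $\rho$-good subpath $I$.

While the contour walk passes from one end of $I$ to the other, it goes around every subtree attached to an interior vertex of $I$ on its own side. The subarc therefore visits every triangle at every black vertex of some ball of radius $\rho$. It fills the concentric ball of radius $\rho/2$.\qed

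\section{Scaling limits of the Peano curves}\label{sec:limit}

Let $\alpha_0=\{\{1,2\},\dots,\{2N-1,2N\}\}$, so that $\PP^{\alpha_0}$ is the law of $F$. Put $\Pi_\alpha(P)=Z_\alpha(P)/Z_{\alpha_0}(P)$.

\subsection{Crossing probabilities and tightness}

\begin{proposition}\label{prop:cross}
The ratio $\Pi_\alpha(P_n)$ converges to a smooth, positive, conformally invariant function $\Pi_\alpha$ of the limiting marked points, and~\eqref{eq:cross} holds.
\end{proposition}

\begin{proof}
Let $L_{rs}$ be the current into the $s$-th wired arc when the $r$-th is at voltage one and the others are at voltage zero. It is the increment of the conjugate function between two consecutive free arcs. By Proposition~\ref{prop:obs}, it converges to the corresponding continuum current. The limit is positive for $r\neq s$, and it is smooth in the marked points, being a ratio of hyperelliptic integrals \cite[Section~4]{LPW}.

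By Kenyon \& Wilson~\cite[Theorem~1.2]{KW}, the ratio $\Pi_\alpha(P)$ is a polynomial in the $L_{rs}$ that depends only on $\alpha$. So it converges. By the matrix-tree theorem, $\sum_\alpha\LM_{\alpha,\beta}\Pi_\alpha$ is the weighted number of spanning trees on the blocks of $\beta$, with edge weights given by the $L_{rs}$. Its limit is therefore positive.

Thus $\PP_\beta[\vartheta=\alpha]$ has a limit that does not depend on the admissible sequence. Square lattice approximations of the disc are admissible by Appendix~\ref{app}, so they identify this limit as the right side of~\eqref{eq:cross}. Each $\alpha$ has $\LM_{\alpha,\beta}=1$ for some $\beta$, and hence $\Pi_\alpha>0$.
\end{proof}

Consequently $\PP^\alpha$ is some $\PP_\beta$ conditioned on an event of probability bounded below, and Proposition~\ref{prop:fat} holds for it too.

Let each curve spend in each triangle a time equal to the area of that triangle, and let it stay constant after its end. A subarc that fills a ball of radius $\rho$ takes time at least $\pi\rho^2$. So by Proposition~\ref{prop:fat}, the curves are tight in the uniform topology. We pass to a subsequence and use the Skorokhod representation, so that they converge almost surely.

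The limit curves are non-constant on every interval before their end. Since each triangle is visited only once, Proposition~\ref{prop:fat} gives the following almost sure property.
\begin{itemize}
\item[(FAT)] Every non-constant subarc of a limit curve contains a ball that is visited neither by the rest of that curve nor by any other curve.
\end{itemize}

Let $\eta^n$ be the curve from $x_1$ and $\eta$ its limit. Let $\tau$ be the first time at which $\eta$ hits $\Gamma=[x_2,x_{2N}]$. Explore $\eta^n$ one triangle at a time. Since there are no closed chains, a chosen diagonal never ends on the boundary arc from which it starts. So, as long as the explored triangles do not touch the discrete arc $\Gamma$, the remainder is a discrete polygon, with the current rung in place of $x_1$. We denote it by $P_n[t]$, rounding $t$ up to the end of a triangle. The conditional law in $P_n[t]$ is again $\PP^\alpha$, respectively $\PP_\beta$.

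\subsection{The curve up to the first swallowing time}

\begin{proposition}\label{prop:first}
Under $\PP^\alpha$, the limit $\eta[0,\tau]$ is the Loewner chain associated to $\LZ_\alpha$. Almost surely, for all $0<t<\tau$, the set $\U\setminus\eta[0,t]$ is connected and $\eta[0,t]$ contains a neighborhood of $x_1$ in $\ov\U$.
\end{proposition}

\begin{proof}
Fix $y\in(x_1\,x_2)$, and stop the curves on reaching the $\eps$-neighborhood of $[y,x_{2N}]$. For all but countably many $\eps$, the discrete stopping times converge to the continuum one. As $y\to x_2$ and $\eps\to0$, the latter tends to $\tau$, so it suffices to treat the stopped curves. Map $\U$ onto $\HH$ with $y\mapsto\infty$. Then $x_2<\dots<x_{2N}<x_1$. In Steps 1--4 we take $\alpha=\alpha_0$.

\emph{Step 1: Loewner equation.} Let $g^n_t$ be the hydrodynamically normalized map of $P_n[t]$ onto $\HH$. Let $2a^n_t$ be the half-plane capacity of the explored set, and let $W^n_t$ be the image of the current rung.

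The triangles explored between times $s$ and $t$ form a connected set attached to the rung at time $s$. By the Beurling estimate for Brownian motion, its image under $g_s^n$ has small diameter when $t-s$ is small, uniformly in $n$. The standard estimates for small hulls~\cite[Section~3.4]{Law} show that $(W^n,a^n)$ is asymptotically equicontinuous. They also show that any joint subsequential limit $(\eta,W,a)$ satisfies
\[
\ud g_t(z)=\frac{2\,\ud a_t}{g_t(z)-W_t}.
\]
By the kernel theorem, $g_t$ uniformizes the unbounded component $\HH\setminus K_t$ of $\HH\setminus\eta[0,t]$. The points $W_t$ and $V^j_t=g_t(x_j)$ are distinct. We do not yet know that $a$ is strictly increasing.

\emph{Step 2: the martingale.} Let $H(z;\boldsymbol x)$ be the function of Proposition~\ref{prop:obs} for $J=(x_1\,y)$. Fix an interior point $z$ within $\eps/2$ of $[y,x_{2N}]$, measured in the disc. Consider the conditional probability that the branch of $F$ from a vertex nearest to $z$ ends in $J$. It is a bounded martingale. By Wilson's algorithm, it equals the function $h_n$ of the polygon $P_n[t]$ at that vertex.

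These polygons form an admissible sequence. By Lemma~\ref{lem:disc} and Proposition~\ref{prop:obs}, the process
\[
M_t(z)=H(g_t(z);W_t,V_t^2,\dots,V_t^{2N})
\]
is a martingale in the filtration of $(\eta,W,a)$.

\emph{Step 3: the driving function.} Let $\aleph(u)=\prod_j(u-x_j)^{1/2}$, chosen positive for $u>x_1$, and set
\[
f_m=\prod_{i<j}|x_i-x_j|^{1/4}\prod_{1\le r<s\le m}(u_s-u_r)\prod_{r=1}^m\frac1{\aleph(u_r)}.
\]
Integrating over $u_r\in(x_{2r},x_{2r+1})$ for $1\le r\le N-1$, define
\[
\LZ_0=\int|f_{N-1}|,\qquad Q(u)=\frac1{\LZ_0}\int|f_{N-1}|\prod_{r=1}^{N-1}(u-u_r),\qquad
\Phi(z)=\int_{x_1}^z\frac{Q(u)}{\aleph(u)}\,\ud u .
\]
The polynomial $Q$ is monic of degree $N-1$, and $Q(x_1)>0$. By antisymmetry, $Q/\aleph$ integrates to zero over each of the above $N-1$ intervals. Also, $Q/\aleph$ is real on wired arcs, imaginary on free arcs, and asymptotic to $1/u$ at infinity. It follows that $H=1-\frac1\pi\operatorname{Im}\Phi$.

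Direct differentiation gives the usual null-vector identity (cf.~\cite{Dub06}):
\[
\Big[4\partial_1^2+\sum_{j\ne1}\Big(\frac2{x_j-x_1}\partial_j+\frac{1/4}{(x_j-x_1)^2}\Big)\Big]f_m
=-\sum_{r=1}^m\partial_{u_r}\Big(\frac{2f_m}{u_r-x_1}\Big).
\]
Replace each interval by a loop around it. Then the operator on the left annihilates $\LZ_0$. Up to a constant, $\LZ_0\Phi$ is the integral of $f_N$ over the same loops and over one contour from $z$ around $x_1$ back to $z$. Only this last contour gives a boundary term, namely $-\frac2{z-x_1}\partial_z(\LZ_0\Phi)$. Therefore, with $b=8\,\partial_1\log\LZ_0$,
\begin{equation}\label{eq:pde}
\Big[4\partial_1^2+b\,\partial_1+\sum_{j\neq1}\frac2{x_j-x_1}\partial_j+\frac2{z-x_1}\partial_z\Big]\Phi=0 .
\end{equation}

As $z\to x_1$, the derivatives $\partial_1\Phi$ and $\partial_1^2\Phi$ blow up like $(z-x_1)^{-1/2}$ and $(z-x_1)^{-3/2}$. So the harmonic functions $\partial_1H$ and $\partial_1^2H$ are linearly independent on every open set. By the implicit function theorem, $W$ is locally a smooth function of some $M(z)$, with $z$ rational, and of processes of finite variation. Hence $W$ is a semimartingale. If $D$ is its drift, It\^o's formula and~\eqref{eq:pde} give
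\[
\tfrac12\,\partial_1^2H\,(\ud\langle W\rangle-8\,\ud a)+\partial_1H\,(\ud D-b\,\ud a)=0
\]
for all rational $z$ in an open set. Thus $\ud\langle W\rangle=8\,\ud a$ and $\ud D=b\,\ud a$. So $W$ is a function of the capacity time $a$, and in that time it solves~\eqref{eq:sde} with $\LZ=\LZ_0$.

\emph{Step 4: the curve.} Chordal $\SLE_8$ is generated by a continuous, transient, space-filling curve whose trace at each time equals its hull~\cite{LSW,RS}. By transience and scaling, the hull at each positive time contains a neighborhood of the starting point. By Girsanov's theorem, our chain is likewise generated by a continuous curve $\tilde\eta$, with $K_t=\tilde\eta[0,a_t]$ in $\HH$, and its hulls contain such neighborhoods.

Suppose that some ball lies in $K_t\setminus\eta[0,t]$. Then all its points enter the hull at the same time, which contradicts the continuity of $\tilde\eta$. So $K_t=\eta[0,t]$ in $\HH$. By (FAT), for $t'>t$ the set $K_{t'}\setminus K_t$ is non-empty. It lies both in $\eta[t,t']$ and in $\tilde\eta[a_t,a_{t'}]$. Hence $a$ is strictly increasing, and letting $t'\downarrow t$ gives $\eta(t)=\tilde\eta(a_t)$. Uniqueness for~\eqref{eq:sde} now determines the law of the stopped curve.

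\emph{Step 5: general $\alpha$.} Up to the stopping time $\sigma$, the density of $\PP^\alpha$ with respect to $\PP^{\alpha_0}$ is $\Pi_\alpha(P_n[\sigma])/\Pi_\alpha(P_n)$. It is bounded, because~\eqref{eq:sep} bounds the currents $L_{rs}$. It converges by Proposition~\ref{prop:cross}. By Girsanov's theorem, the limit under $\PP^\alpha$ is the chain associated to $\Pi_\alpha\LZ_0$, and it inherits the almost sure properties above.

This chain does not depend on the admissible sequence. Along square lattice approximations of the disc, the limit is the chain associated to $\LZ_\alpha$, as recalled in Section~\ref{subsec:setup}. So the two drifts agree.
\end{proof}

By symmetry, the proposition also applies from every other marked point, with the curve reversed when necessary.

\subsection{Splitting the polygon}

Let $N\ge2$ and $\xi=\eta(\tau)$.

\begin{lemma}\label{lem:two}
Almost surely, $\xi$ is not a marked point, and $\U\setminus\eta[0,\tau]$ has exactly two components, $\Omega'$ and $\Omega''$. They are adjacent to $(x_2\,\xi)$ and $(\xi\,x_{2N})$, respectively.
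\end{lemma}

\begin{proof}
By Proposition~\ref{prop:first}, every initial segment from $x_j$ contains a neighborhood of $x_j$. By (FAT), no subarc disjoint in time from that segment can enter this neighborhood. So $\xi=x_j$ would force $\tau$ to be the final time of $\eta$. But then the final segment of $\eta$ would contain other points of $\Gamma$, visited before $\tau$. This is a contradiction.

The curve $\eta[0,\tau]$ separates the two arcs, so the components adjacent to them are distinct. To see that there are no others, let $u\in\U\setminus\eta[0,\tau]$ and $Y_t=\eta[0,t]\cup[x_{2N},x_2]$. For $t<\tau$, Proposition~\ref{prop:first} shows that $Y_t$ does not separate $u$ from infinity in the plane. By Borsuk's criterion, $\log(\cdot-u)$ has a continuous branch on $Y_t$. These branches can be chosen consistently, and they extend continuously to $\xi$ along $\eta$. So $Y_\tau$ does not separate $u$ from infinity either. The component of $u$ is therefore adjacent to $\Gamma\setminus\{\xi\}$.
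\end{proof}

Let $\sigma_n$ be the first time at which an explored triangle comes within $\eps_n$ of $\Gamma$. We let $\eps_n\to0$ so slowly that $P_n[\sigma_n]$ is a polygon and $\sigma_n\to\tau$, almost surely along a further subsequence.

The discrete curve need not touch $\Gamma$ near time $\tau$. The next lemma shows that the configuration nevertheless cuts the polygon near $\xi$. We state it for $\xi$ in a wired arc; for a free arc, exchange the colors. Let $A_n$ be the first wired arc of $P_n[\sigma_n]$, which starts at the current rung. Let $I_n$ be the discrete version of the wired arc containing $\xi$.

\begin{lemma}\label{lem:neck}
On the event that $\xi$ lies in a wired arc, and for each $R>0$, with probability tending to one the configuration contains a black path $\pi_n\subset B(\xi,R)$ from $A_n$ to $I_n$.
\end{lemma}

\begin{proof}
It suffices to work under $\PP_\beta$ and to take $R$ small. Let $I_n$ be the $r$-th wired arc. The shortest segment from the last triangle to $\Gamma$, together with the sides of that triangle on the boundary of $P_n[\sigma_n]$, is a connected set $E_1$. It meets both $A_n$ and $I_n$ and shrinks to $\xi$. The boundary arc $E_0=[x_2,x_{2r-1}]$ also meets both, and it stays away from $\xi$. By Lemma~\ref{lem:LA} and (CAP),
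\begin{equation}\label{eq:infty}
\text{the effective conductance between $A_n$ and $I_n$ in $P_n[\sigma_n]$ tends to infinity.}
\end{equation}

Suppose first that $\beta$ glues the first and the $r$-th arc. Let $\beta'$ be obtained by detaching the first arc from its block. The ratio of the total weights for $\beta'$ and $\beta$ in $P_n[t]$ is the effective conductance between the first arc and the rest of its block. It is a constant multiple of a likelihood ratio, and so a non-negative supermartingale under $\PP_\beta$. Its initial value is bounded, by~\eqref{eq:sep}. Its value at time $\sigma_n$ is therefore tight. By~\eqref{eq:infty}, this case has probability zero.

Otherwise, contract the blocks, and let $a\neq b$ be the vertices containing $A_n$ and $I_n$. Let $\nu$ be the measure on excursions from $a$ to $b$ that weights an excursion by the conductance of its first edge times the probabilities of its other steps. The tree path from $a$ to $b$ is the loop-erasure of a sample of $\nu/|\nu|$. The total mass $|\nu|$ is the effective conductance between $a$ and $b$, which tends to infinity by~\eqref{eq:infty}. So it suffices to bound the mass of the excursions that are not contained in $B(\xi,R)$.

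Undo the contraction of $a$ and $b$, keeping the other blocks contracted. Consider the stationary walk on this network, with the vertex conductances as its invariant measure. It performs each excursion at a rate equal to the weight of that excursion. It passes from a set $S_0$ to a disjoint set $S_1$ at a rate equal to their effective conductance. Excursions are disjoint in time. So the mass of those that visit both $S_0$ and $S_1$ is at most twice this conductance.

An excursion not contained in $B(\xi,R)$ is of one of two kinds.
\begin{itemize}
\item It visits both $B(\xi,R/2)$ and the complement of $B(\xi,R)$.
\item It starts on an arc of $a$ outside $B(\xi,R/2)$, and it ends on the wired arcs that are not in $a$.
\end{itemize}
In each case the two sets are at distance bounded below as $n\to\infty$. In the second case this is because $\eta[0,\tau]$ meets $\Gamma$ only at $\xi$. The separating functions behind~\eqref{eq:sep} can be taken to vanish on the contracted blocks. Both masses are therefore bounded.
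\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for admissible sequences}

By Lemma~\ref{lem:disc}, we may work in the disc. In view of Proposition~\ref{prop:cross} and tightness, it remains to identify the subsequential limits under $\PP^\alpha$. We use induction on $N$, over all admissible sequences.

For $N=1$ we have $\LZ_0=|x_1-x_2|^{1/4}$, so $\eta[0,\tau]$ is a complete chordal $\SLE_8$ from $x_1$ to $x_2$. It fills the disc. By (FAT), the curve is constant after time $\tau$.

Let $N\ge2$. Proposition~\ref{prop:first} gives the law of $\eta[0,\tau]$. By symmetry, suppose that $\xi$ lies in the $r$-th wired arc. By Lemma~\ref{lem:neck}, we may assume that $\pi_n$ exists and shrinks to $\xi$. Cut $P_n[\sigma_n]$ along $\pi_n$. This gives a polygon $P_n'$ with marked rungs $x_2,\dots,x_{2r-1}$, and a polygon $P_n''$ with marked rungs $x_{2r},\dots,x_{2N}$ and the current rung. Both have fewer than $2N$ marked rungs.

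No Peano curve crosses $\pi_n$, so $\alpha$ restricts to link patterns $\alpha'$ and $\alpha''$. The weights factorize. Thus, given the exploration and $\pi_n$, the two configurations are independent, with laws $\PP^{\alpha'}$ and $\PP^{\alpha''}$.

By Lemma~\ref{lem:two} and the kernel theorem, $P_n'$ and $P_n''$ converge to $\Omega'$ and $\Omega''$. Their marked points converge as well. For the old ones this is clear. The current rung is joined to $I_n$ inside $P_n''$ by a connected set shrinking to $\xi$, namely a part of the set $E_1$ above followed by a part of $\pi_n$. By the first claim of Lemma~\ref{lem:disc}, it converges to the prime end of $\Omega''$ at the end $\xi$ of the arc $(\xi\,x_{2r})$.

So both sequences are admissible. Let $\psi_n'\to\psi'$ and $\psi_n''\to\psi''$ be their uniformizing maps. We normalize them at fixed rational points, working on each of the countably many events that these points lie in $\Omega'$ and $\Omega''$. By the induction hypothesis, the conditional law of the remaining curves in these coordinates converges almost surely to $\QQ_{\alpha'}\otimes\QQ_{\alpha''}$. By bounded convergence, this is the conditional law of their limit given $\eta[0,\tau]$.

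It remains to return to the original coordinate. The boundary of $\Omega'$ is locally connected, so $\psi'$ extends continuously to $\ov\U$. Let $\zeta_n\to\zeta$ be one of the remaining curves in $P_n'$. By Lemma~\ref{lem:disc}, the curves $(\psi_n')^{-1}(\zeta_n)$ are asymptotically equicontinuous. Any subsequential limit $\tilde\zeta$ satisfies $\psi'(\tilde\zeta(t))=\zeta(t)$ whenever $\zeta(t)\in\Omega'$. By (FAT) and Lemma~\ref{lem:two}, such times are dense in the lifetime of $\zeta$. Hence $\zeta=\psi'(\tilde\zeta)$. The same holds in $\Omega''$. The limit is therefore the measure of Definition~\ref{def:Q}.\qed

\subsection{Proof of Theorem~\ref{thm:plane} for admissible sequences}

If $\psi_n\to\psi$ uniformly, the claim follows from Theorem~\ref{thm:main} and the continuous mapping theorem.

Otherwise, along a subsequence there are $z_n\to z\in\partial\U$ such that $\psi_n(z_n)$ stays at spherical distance at least $\eps$ from $\psi(z)$. Let $s_n\to0$ so slowly that $\psi_n-\psi\to0$ uniformly on $\{|w|\le1-s_n^2\}$, and that both $|z_n-z|$ and the mesh in the disc are $o(s_n^2)$. By Wolff's lemma, there are $\rho_n\in(s_n^2,s_n)$ such that the image of $\partial B(z,\rho_n)\cap\ov\U$ under $\psi_n$ shrinks to $\psi(z)$.

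In every configuration, some Peano curve visits a triangle containing $z_n$, and this curve also leaves $B(z,\rho_n)$. So $\boldsymbol\eta^n$ always has a subarc of spherical diameter at least $\eps/2$ inside $\psi_n(\ov B(z,\rho_n))$. These sets eventually avoid every compact subset of $\Omega$. Any limit of $\boldsymbol\eta^n$ along this subsequence therefore has a non-constant subarc disjoint from $\Omega$. By (FAT), the image under $\psi$ of the limit in Theorem~\ref{thm:main} has no such subarc.\qed

\appendix
\section{Examples of admissible sequences}\label{app}

We work in the original coordinate and use only Lemma~\ref{lem:LA} and~\eqref{eq:cacc}.

\begin{lemma}\label{lem:criterion}
Assume \textnormal{(CAP)} and that the mesh tends to zero. Suppose that there are complex functions $X_n$ on the vertices with $\ud X_n(e^*)=\ii\,c(e)\,\ud X_n(e)$ for all quads, such that $X_n$ converges to the identity locally uniformly in $\Omega$. Then \textnormal{(HOL)} holds.
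\end{lemma}

\begin{proof}
Let $(u_n,v_n)\to(u,v)$ be as in (HOL). The functions $u_n$, $v_n$ and $X_n$ are harmonic and bounded, so by~\eqref{eq:cacc} their energies are locally bounded in $D$. Put masses $c(e)|\ud X_n(e)|^2$ and $c(e)\,\ud X_n(e)^2$ at the quads. Along a subsequence, the two resulting measures converge vaguely to measures $\lambda$ and $m$.

Let $\chi\in C_c^\infty(D)$ and $\chi_n=\chi\circ X_n$. Then $\ud\chi_n=\partial\chi\,\ud X_n+\bar\partial\chi\,\ov{\ud X_n}+o(|\ud X_n|)$ uniformly. We use summation by parts in the following form: $\sum_e\ud f(e)\,\ud g(e^*)=0$ whenever $f$ or $g$ has compact support. Taking $f=\chi_n$ and $g=X_n$ or $g=X_n^2$ gives
\[
\int(\partial\chi\,\ud m+\bar\partial\chi\,\ud\lambda)=0,\qquad
\int z\,(\partial\chi\,\ud m+\bar\partial\chi\,\ud\lambda)=0 .
\]
Replace $\chi$ by $z\chi$ in the first identity and subtract the second. This shows that $m=0$. Then $\bar\partial\lambda=0$, and since $\lambda$ is real, it is a constant multiple of area. The constant is positive. Indeed, apply Lemma~\ref{lem:LA} to $\operatorname{Re}X_n$ and black paths along two vertical segments in $D$, with $g$ of bounded energy and supported in $D$.

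Finally, $\ud u_n(e)\,\ud X_n(e^*)=\ii\,\ud v_n(e^*)\,\ud X_n(e)$ on each quad. Multiply by $\chi$ and sum by parts. By the energy bounds,
\[
\sum_eu\,\ud\chi_n(e)\,\ud X_n(e^*)=\ii\sum_ev\,\ud\chi_n(e^*)\,\ud X_n(e)+o(1).
\]
In the limit this reads $\ii\int u\,\bar\partial\chi\,\ud\lambda=\int v\,\bar\partial\chi\,\ud\lambda$. So $u+\ii v$ is holomorphic, by Weyl's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first assertion was proved in Section~\ref{sec:limit}.

(a) In an orthodiagonal quad, both $c(e)|e|^2$ and $c(e^*)|e^*|^2$ equal twice the area. So for a smooth function $f$ with compactly supported gradient, the restrictions of $f$ to the vertices satisfy
\begin{equation}\label{eq:energy}
\limsup_{n\to\infty}\LE(f)\le C\int_\C|\nabla f|^2 ,
\end{equation}
with $C=4$. Points of the sphere have zero capacity, so (CAP) follows. Lemma~\ref{lem:criterion} applies with $X_n$ the identity. This also completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:plane}.

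(b) The ergodic theorem gives~\eqref{eq:energy} almost surely, with a constant $C$ depending on the law of $c$. Hence (CAP) holds.

Under the moment assumption there are harmonic coordinates \cite[Section~3]{Bis}. That is, there is a harmonic function $X\colon\Z^2\to\C$ with stationary increments such that
\[
\E[\ud X(e)]=\ud z(e)\qquad\text{and}\qquad\E[c(e)|\ud X(e)|^2]<\infty .
\]
The mean current $\E[c(e)\,\ud X(e)]$ is given by the effective conductivity matrix, which is symmetric and positive definite. By rotation invariance this matrix is a scalar $\bar c$.

Define $X$ on the dual lattice by $\ud X(e^*)=\ii\,(c(e)/\bar c)\,\ud X(e)$. Then $\E[\ud X(e^*)]=\ud z(e^*)$. Set $X_n=\delta_nX(\cdot/\delta_n)$. By the ergodic theorem, these functions almost surely have locally bounded energy, and their gradients converge weakly to that of the identity, on each of the two lattices. They are asymptotically equicontinuous on compact sets, by the maximum principle and Lemma~\ref{lem:LA} applied in large squares, exactly as in Proposition~\ref{prop:obs}. Since their values next to the origin tend to zero, they converge locally uniformly to the identity. Lemma~\ref{lem:criterion} applies. The exceptional null set does not depend on the polygons.
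\end{proof}

\end{document}
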